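\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ol}{\overline}
\newcommand{\w}{\wedge}
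\allowdisplaybreaks

\begin{document}

\title{The sharp range of the variational characterization\\ of calibrated submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng--Karigiannis--Madnick characterized four types of calibrated submanifolds by the criticality of their volume under variations of the ambient metric induced by varying the calibration. They asked what happens for a general calibration. We show that, for the canonical class of such variations, the characterization holds for every calibration of degree $k$ and constant algebraic type in dimension $n$ if and only if $n \leq 7$ or $\min(k,n-k) \leq 2$. In this range the calibration need not be closed, and ``critical implies calibrated'' holds for all rectifiable varifolds. We also prove that on the flat $8$-torus no class of variations independent of the submanifold characterizes Cayley submanifolds, and we determine what can be characterized in special Lagrangian geometry.
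\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $(\ol M, \ol g)$ be a Riemannian $n$-manifold with a \emph{calibration} $\mu$, by which we mean a smooth $k$-form of comass at most one, closed or not. Hold a compact $k$-dimensional submanifold $M$ fixed, and regard its volume as a function $\cV$ of the ambient metric. We ask whether the first variation of $\cV$ can tell if $M$ is calibrated.

There is a natural set of directions to test. If the pair $(\ol g, \mu)$ moves with velocity $(h, d\gamma)$ and $\mu$ remains a calibration, then
\begin{equation} \label{eq:class}
\tfrac12 \tr_\xi h = d\gamma(\xi) \qquad \text{for every calibrated plane $\xi$.}
\end{equation}
We call the set of $h$ satisfying~\eqref{eq:class} for some $\gamma$ the \emph{canonical class} $\cG_\mu$. It does not depend on $M$. We say that $\mu$ has \emph{constant type} if, in suitable smooth local orthonormal frames, it equals a fixed form of comass one on $\R^n$. This covers parallel calibrations, and also those defined by a reduction of the structure group with arbitrary torsion.

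\textbf{Main Theorem.} Let $1 \leq k \leq n-1$.
\begin{enumerate}[(a)]
\item Suppose $n \leq 7$ or $\min(k, n-k) \leq 2$. For every calibration $\mu$ of degree $k$ and constant type on a Riemannian $n$-manifold, a compact immersed $k$-dimensional submanifold is calibrated if and only if its volume is critical with respect to $\cG_\mu$.
\item For every other pair $(k,n)$, this equivalence fails for some parallel calibration on a flat torus. If $4 \leq k \leq n-4$, the calibration can be chosen so that the equivalence fails with $\cG_\mu$ replaced by \emph{any} set of metric variations.
\end{enumerate}

Part (a) follows from Theorems~\ref{thm:A},~\ref{thm:B-low}, and~\ref{thm:B-seven}, which are proved for rectifiable varifolds. Part (b) follows from Theorems~\ref{thm:Cartan} and~\ref{thm:Cayley}.

Results of this kind originate with Arezzo--Sun~\cite{AZ1,AZ2}, who treated complex submanifolds and currents when the K\"ahler form is closed. Cheng--Karigiannis--Madnick~\cite{CKM} proved a ``Meta-Theorem'' for compact oriented embedded submanifolds in the almost complex, associative, coassociative, and Cayley cases, with arbitrary torsion. To our knowledge theirs is the most general previous result. In the two $\G$ cases their class is exactly $\cG_\mu$. In the Cayley case, and for higher powers of a non-closed K\"ahler form, their class depends on $M$. In~\cite[\S3.4]{CKM} they ask about general calibrations, immersions, and special Lagrangian submanifolds.

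The Main Theorem addresses the first two questions. It also shows that the dependence on $M$ is unavoidable in the Cayley case, whereas Theorem~\ref{thm:B-low} removes it in the almost complex case by allowing $J$ to vary. For the third question, part (a) covers $\SU{m}$-structures with $m \leq 3$. For all $m$ and integrable $J$, Theorem~\ref{thm:SL} characterizes Lagrangian submanifolds of constant phase. It also shows that for $m \geq 4$ the value of the phase cannot in general be detected.

One caveat remains. The hypothesis of constant type is used in (a) only when $(k,n)$ is $(3,6)$, $(3,7)$, or $(4,7)$, and we do not know whether it can be dropped there.

Section~\ref{sec:main} reduces part (a) to linear algebra, solves that problem, and constructs the counterexamples. Section~\ref{sec:further} extends the theorems of~\cite{CKM} to varifolds with their original classes of variations, and gives a minimization principle valid for all calibrations.

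\section{The variational characterization in all degrees and dimensions} \label{sec:main}

Following~\cite{CKM}, we refer to ``calibrated implies critical'' as Theorem A and to the converse as Theorem B.

\subsection{Preliminaries} \label{sec:prelim}

We use the metric to identify vectors with covectors and bilinear forms with endomorphisms. An oriented $k$-plane $\xi$ is identified with its unit simple $k$-vector. We write $\pi_\xi$ for the orthogonal projection onto $\xi$, and $\tr_\xi A = \langle A, \pi_\xi \rangle$. An unoriented plane is calibrated if one of its orientations is. Compact submanifolds have no boundary.

Let $V$ be a rectifiable $k$-varifold in $\ol M$, with positive real multiplicity, weight measure $\|V\|$, and approximate tangent planes $Q_x$; see~\cite{Simon}. The first variation of its mass in the direction of a compactly supported symmetric $2$-tensor $h$ is
$$ \delta\cV(h) = \frac12 \int \tr_{Q_x} h \, d\|V\|. $$

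\begin{defn}
The class $\cG_\mu$ consists of the smooth compactly supported $h$ that satisfy~\eqref{eq:class} for some smooth compactly supported $(k-1)$-form $\gamma$. We say that $V$ is \emph{critical} for a class $\cG$ if $\delta\cV$ vanishes on $\cG$. We say that $V$ is \emph{calibrated} if almost every $Q_x$ has an orientation $\xi_x$ with $\mu(\xi_x) = 1$. It is a \emph{calibrated cycle} if moreover $\int d\gamma(\xi_x) \, d\|V\| = 0$ for all compactly supported $\gamma$.
\end{defn}

An immersion $\iota$ of a compact manifold $M$ defines a varifold. If that varifold is calibrated, then $|\iota^*\mu| \equiv 1$ by continuity. Thus $\iota^*\mu$ orients $M$, the immersion is calibrated in the usual sense, and it is a calibrated cycle by Stokes's Theorem. Integrating~\eqref{eq:class} gives the easy direction; compare~\cite[\S3.1]{CKM}.

\begin{thm}[Theorem A for all calibrations] \label{thm:A}
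Every calibrated cycle is critical for $\cG_\mu$.
\end{thm}

Now consider a constant calibration $\mu$ on $\R^n$. Let $G$ be its \emph{face}, the set of calibrated oriented planes, and let $E = \spn G \subset \Lambda^k\R^n$. Endomorphisms act on $\mu$ by $(A \cdot \mu)(v_1, \ldots, v_k) = \sum_i \mu(v_1, \ldots, Av_i, \ldots, v_k)$. Define $T \colon \Lambda^k \R^n \to \operatorname{End}(\R^n)$ by
$$ \langle T\sigma, A \rangle = (A \cdot \mu)(\sigma). $$
In particular $\tr T\sigma = k\mu(\sigma)$. This is the map $\lambda_\mu^*$ of Harvey--Lawson~\cite{HL2}, and the next lemma is a form of their first cousin principle.

\begin{lemma} \label{lemma:cousin}
If $\xi \in G$, then $\mu$ agrees with $\langle \xi, \cdot \rangle$ on $\Lambda^{k-1}\xi \w \R^n$, and $T\xi = \pi_\xi$. If $\xi$ is any unit simple vector in $E$, then $T\xi = \mu(\xi)\pi_\xi$.
\end{lemma}
\begin{proof}
For any plane $\xi$ we have $T\xi = \mu(\xi)\pi_\xi + B$, where $B$ maps $\xi$ to $\xi^\perp$ and vanishes on $\xi^\perp$. The entries of $B$ are the values of $\mu$ on $\Lambda^{k-1}\xi \w \xi^\perp$, which is the tangent space to the Grassmannian. Hence $B = 0$ for $\xi \in G$. It follows that $T(E)$ consists of symmetric endomorphisms, so $B = 0$ whenever $\xi \in E$.
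\end{proof}

\begin{rmk} \label{rmk:paths}
Let $(\ol g_t, \mu_t)$, for $|t|$ small, be a path through $(\ol g, \mu)$ with velocity $(h, \dot\mu)$, such that $\mu_t$ is a calibration for $\ol g_t$. For calibrated $\xi$, the function $|\xi|_{\ol g_t} - \mu_t(\xi)$ has a minimum at $t=0$. So $\frac12 \tr_\xi h = \dot\mu(\xi)$, which explains~\eqref{eq:class}. Conversely, if $h \in \cG_\mu$, pulling back $(\ol g, \mu)$ by $\exp(th/2)$ gives such a path for which $\dot\mu$ agrees with $d\gamma$ on calibrated planes.

For the associative and coassociative forms, $T(E)$ is all of $S^2\R^7$, because the trace-free part is irreducible under $\G$. So $\gamma$ determines $h$, and $\cG_\mu$ is the class used in~\cite{CKM}.
\end{rmk}

The next lemma is a standard property of normal currents. It takes the place of the distance function used in~\cite{AZ1,CKM}.

\begin{lemma} \label{lemma:tangent}
Let $\sigma$ be a bounded $\|V\|$-measurable field of $p$-vectors with $\int d\gamma(\sigma) \, d\|V\| = 0$ for all compactly supported $(p-1)$-forms $\gamma$. Then $\sigma(x) \in \Lambda^p Q_x$ almost everywhere.
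\end{lemma}
\begin{proof}
Let $x$ be a Lebesgue point of $\sigma$ at which $Q_x$ exists, and use normal coordinates $y$ centred at $x$. Apply the hypothesis to the forms with coefficients $r^{1-k}\gamma(y/r)$ and let $r \to 0$. This gives $\int_{Q_x} d\gamma(\sigma(x)) \, d\mathcal H^k = 0$ for all compactly supported $\gamma$ on $\R^n$. Take $\gamma = \ell\chi\beta$, where $\ell$ is a linear function vanishing on $Q_x$, $\chi$ is a bump function, and $\beta$ is a constant form. We get $(d\ell \w \beta)(\sigma(x)) = 0$ for all such $\ell$ and $\beta$, which is the claim.
\end{proof}

We consider two conditions on a constant calibration.
\begin{enumerate}[(I)]
\item The map $T$ is injective on $E$, and every unit simple vector in $E$ lies in $\pm G$.
\item Every $k$-plane $Q$ with $\pi_Q \in T(E)$ is calibrated.
\end{enumerate}

\begin{prop} \label{prop:criterion}
Let $\mu$ have constant type, and let $V$ be critical for $\cG_\mu$. If \textup{(II)} holds, then $V$ is calibrated. If \textup{(I)} holds, then $V$ is a calibrated cycle.
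\end{prop}
\begin{proof}
Since the type is constant, $E$ and $T(E)$ define smooth vector bundles on $\ol M$. Every compactly supported symmetric tensor orthogonal to $T(E)$ satisfies~\eqref{eq:class} with $\gamma = 0$. Hence $\pi_{Q_x} \in T(E)$ almost everywhere, which proves the first claim.

Assume (I). Let $\Xi$ be the inverse of $T|_E$, extended by zero on the orthogonal complement of $T(E)$. For any compactly supported $\gamma$, the tensor $h = 2\,\Xi^* d\gamma$ satisfies~\eqref{eq:class}. Therefore $\sigma = \Xi(\pi_{Q_x})$ satisfies the hypothesis of Lemma~\ref{lemma:tangent}. So almost everywhere $\sigma = t\xi$, where $\xi$ orients $Q_x$. Here $t \neq 0$, since $T\sigma = \pi_\xi$. Thus $\xi \in E$, and by (I) we may choose its sign so that $\xi \in G$. Then $\pi_\xi = T\sigma = t\pi_\xi$, so $\sigma = \xi$ and $V$ is a calibrated cycle.
\end{proof}

\subsection{Degree or codegree at most two, and powers of a K\"ahler form} \label{sec:low}

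\begin{thm}[Theorem B in low degree and for $\mathrm U(m)$-structures] \label{thm:B-low}
Let $\mu$ be any calibration with $\min(k,n-k) \leq 2$, not necessarily of constant type, or let $\mu = \omega^p/p!$ for an arbitrary $\mathrm U(m)$-structure. Then every rectifiable varifold that is critical for $\cG_\mu$ is calibrated.
\end{thm}
\begin{proof}
It suffices to find, locally, a smooth bundle map $R$ on symmetric tensors such that a $k$-plane $Q$ is calibrated exactly when $R(\pi_Q) = 0$. Indeed, $R^*s$ then lies in $\cG_\mu$ for every compactly supported section $s$, so criticality gives $R(\pi_{Q_x}) = 0$ almost everywhere.

For $\omega^p/p!$, take $R(S) = [J,S]$. For $k=1$, take $R(S) = S - (\tr S)\, \mu \otimes \mu$. For $k=2$, write $\mu = \langle J \cdot, \cdot \rangle$, where $J$ is skew with operator norm at most one. By Cauchy--Schwarz, the calibrated planes are the $v \w Jv$ with $v$ a unit vector in $\ker(J^2+1)$. So we take $R(S) = ([J,S], \, S + J^2S)$. For $n-k \leq 2$, compose the map for $\star\mu$ with
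\begin{equation} \label{eq:dual}
S \mapsto \tfrac1k (\tr S) I - S,
\end{equation}
which sends $\pi_Q$ to $\pi_{Q^\perp}$.
\end{proof}

\subsection{Calibrations in dimension at most seven} \label{sec:seven}

\begin{thm}[Theorem B in dimension at most seven] \label{thm:B-seven}
Let $\mu$ be a calibration of constant type with $n \leq 7$, and let $V$ be a rectifiable varifold that is critical for $\cG_\mu$. Then $V$ is calibrated. If $\mu$ is associative, coassociative, or special Lagrangian of degree three, then $V$ is a calibrated cycle.
\end{thm}

Conditions (I) and (II) are unchanged if we pull $\mu$ back from $\R^n$ to $\R^{n+1}$. They are also unchanged if we replace $\mu$ by $\star\mu$, since~\eqref{eq:dual} is invertible. By Theorem~\ref{thm:B-low} and Proposition~\ref{prop:criterion}, Theorem~\ref{thm:B-seven} therefore follows from the next result. (Special Lagrangian planes in $\C^3 \subset \R^7$ are associative.)

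\begin{prop} \label{prop:seven}
Every $3$-form $\mu$ of comass one on $\R^7$ satisfies \textup{(I)} or \textup{(II)}. If its face is contained in the face of an associative form, then it satisfies \textup{(I)}.
\end{prop}

The proof occupies the rest of Section~\ref{sec:seven}. The faces in $\R^6$ were determined by Dadok--Harvey~\cite{DH} and Morgan~\cite{Morgan}, and the six-dimensional facts in Lemmas~\ref{lemma:q} and~\ref{lemma:pair} go back to their work. The faces in $\R^7$ were classified by Harvey--Morgan~\cite{HM}, and the spheres and pairs of projective lines that appear below belong to their list. We need to understand the linear spans of the faces, so we derive the structure we use directly.

\subsubsection{Generalities on pairs of calibrated $3$-planes}

\textbf{Note.} In Section~\ref{sec:seven}, a triple $(i,j,l)$ is always a cyclic permutation of $(1,2,3)$. We abbreviate $f_j \w f_l$ to $f_{jl}$, and so on.

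Fix $P \in G$. Orient $N = P^\perp$, and let $\star$ now denote the Hodge star of $N$. Write $\sigma^{(r)}$ for the component of a $3$-vector $\sigma$ in $\Lambda^{3-r}P \w \Lambda^r N$. By Lemma~\ref{lemma:cousin}, in an oriented orthonormal basis of $P$ we have
$$ \mu = e_{123} + \sum_i e_i \w \omega_i + \star u, \qquad \omega_i \in \Lambda^2 N, \quad u \in N. $$
Define a symmetric bilinear form on $E$ by
$$ D(\sigma, \sigma') = \mu(\sigma)\mu(\sigma') + 2\langle \sigma, \sigma' \rangle - \langle T\sigma, T\sigma' \rangle. $$
Since $\pi_P \cdot \mu = 3e_{123} + \sum e_i \w \omega_i$, we have
\begin{equation} \label{eq:DP}
D(P, \sigma) = \langle \star u, \sigma \rangle.
\end{equation}
From $\tr T\sigma = 3\mu(\sigma)$ and Lemma~\ref{lemma:cousin} we also get, for $\sigma \in E$,
\begin{equation} \label{eq:D-special}
D(\cdot, \sigma) = 2\langle \cdot, \sigma \rangle \ \text{ if $T\sigma = 0$}, \qquad D(\sigma,\sigma) = 2 - 2\mu(\sigma)^2 \ \text{ if $\sigma$ is unit and simple}.
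\end{equation}
Thus (I) holds if $D \equiv 0$. On $G \times G$ we have $D(\xi,\xi') = 1 + 2\langle \xi,\xi' \rangle - \langle \pi_\xi, \pi_{\xi'} \rangle$, an expression that does not involve $\mu$. It vanishes on pairs of associative planes by~\eqref{eq:DP}, because an associative form vanishes on the orthogonal complement of each plane it calibrates~\cite{HL}. This proves the second sentence of Proposition~\ref{prop:seven}.

For a unit vector $w \in N$, let $H_w = w^\perp \subset \R^7$. By the singular value decomposition, there are oriented orthonormal bases $(e_1,e_2,e_3)$ of $P$ and $(w,f_1,f_2,f_3)$ of $N$ such that
\begin{equation} \label{eq:normal}
\mu|_{H_w} = e_{123} + \sum_i \lambda_i \, e_i \w f_{jl} + m f_{123}, \qquad m = \langle u, w \rangle, \quad |\lambda_i| \leq 1.
\end{equation}
For $x \in N$ put $K_i x = x \hk \star\omega_i$. These vectors are orthogonal to $x$, so $K_1x \w K_2x \w K_3x = \Delta(x) \star x$ for some function $\Delta$. Every coordinate of $\Delta(x)x$ is a homogeneous cubic polynomial, so $\Delta$ is a quadratic form. Define the quadratic maps
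\begin{align*}
q(x) &= |x|^2 - \textstyle\sum_i |K_ix|^2 - 2\Delta(x) - \langle u,x \rangle^2, \\
Y(x) &= \textstyle\sum_i e_i \w \big( \star(x \w K_ix) + K_jx \w K_lx \big), \\
\Psi(x) &= |x|^2 \pi_N - x \otimes x - \textstyle\sum_i K_ix \otimes K_ix.
\end{align*}
They do not depend on the oriented basis of $P$. In the bases of~\eqref{eq:normal} we have $K_iw = \lambda_if_i$, and so
\begin{equation} \label{eq:qYPsi}
\begin{gathered}
q(w) = 1 - \textstyle\sum_i \lambda_i^2 - 2\lambda_1\lambda_2\lambda_3 - m^2 = (1-\lambda_j^2)(1-\lambda_l^2) - (\lambda_i + \lambda_j\lambda_l)^2 - m^2, \\
Y(w) = \textstyle\sum_i (\lambda_i + \lambda_j\lambda_l) \, e_i \w f_{jl}, \qquad \Psi(w) = \textstyle\sum_i (1-\lambda_i^2) \, f_i \otimes f_i.
\end{gathered}
\end{equation}

\begin{lemma} \label{lemma:q}
We have $q \geq 0$. If $w$ is a unit vector with $q(w) = 0$ and $\langle u,w \rangle \neq 0$, then $H_w$ contains a calibrated plane other than $P$.
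\end{lemma}
\begin{proof}
Let $c^2+s^2 = 1$. Contracting~\eqref{eq:normal} with $ce_1 + sf_1$ gives a pairing of $\spn(e_2,f_2)$ with $\spn(e_3,f_3)$. Its matrix $B$ has operator norm at most one, and
$$ B = \begin{pmatrix} c & \lambda_2 s \\ \lambda_3 s & \lambda_1 c + ms \end{pmatrix}, \qquad \det(I - B^{\mathsf T}B) = s^2 \Big[ (1-\lambda_2^2)(1-\lambda_3^2) - \big( (\lambda_1+\lambda_2\lambda_3)c + ms \big)^2 \Big]. $$
The bracket is therefore nonnegative, and its minimum is $q(w)$. If $q(w) = 0$ and $m \neq 0$, the minimum is attained with $s \neq 0$. There $B$ has a singular value equal to one, which gives a calibrated plane containing $ce_1 + sf_1$.
\end{proof}

Now let $\xi \in G$ be \emph{transverse} to $P$, meaning $\xi \cap P = 0$. Using principal angles, choose oriented orthonormal bases $(e_1,e_2,e_3)$ of $P$ and $(w,f_1,f_2,f_3)$ of $N$ with
\begin{equation} \label{eq:angles}
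\xi = v_1 \w v_2 \w v_3, \qquad v_i = c_ie_i + s_if_i, \qquad (c_i,s_i) = (\cos\theta_i, \sin\theta_i), \quad 0 < \theta_i < \pi.
\end{equation}
Put $s = s_1s_2s_3$ and $d = D(P,\xi) = 1 - \sum c_i^2 + 2c_1c_2c_3$. Both numbers are symmetric in $P$ and $\xi$.

\begin{lemma} \label{lemma:pair}
In these bases~\eqref{eq:normal} holds, $q(w) = 0$, and
\begin{equation} \label{eq:pair}
1 - \lambda_i^2 = \frac{d}{s^2} s_i^2, \qquad \lambda_i + \lambda_j\lambda_l = \frac{d}{s^2} c_is_js_l, \qquad m = \frac ds.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Lambda^3H_w = (\Lambda^2P \w H_w) \oplus (\Lambda^2\xi \w H_w)$, and Lemma~\ref{lemma:cousin} prescribes $\mu$ on both summands. Consider the right side of~\eqref{eq:normal} with $\lambda_i = (c_i - c_jc_l)/(s_js_l)$ and $m = d/s$. It takes the prescribed values on the first summand. It does so on the second as well, because its contraction with $v_j \w v_l$ is
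$$ (c_jc_l + \lambda_is_js_l)\,e_i + (\lambda_jc_js_l + \lambda_ls_jc_l + ms_js_l)\,f_i = v_i. $$
So it equals $\mu|_{H_w}$. Substituting these values of $\lambda_i$ gives~\eqref{eq:pair}, and then~\eqref{eq:qYPsi} gives $q(w) = 0$.
\end{proof}

\subsubsection{Faces whose planes are pairwise transverse}

Assume that distinct planes of $G$ are transverse. We may assume that $G$ has at least two elements. In~\eqref{eq:normal} we now always have $|\lambda_i| < 1$, since otherwise $\pm e_i \w f_{jl}$ would be calibrated.

Let $Z = \ker q$. For $\xi \in G \setminus \{P\}$, Lemma~\ref{lemma:pair} gives $d > 0$. By~\eqref{eq:qYPsi} and~\eqref{eq:pair}, the vector $x_\xi = sw/\sqrt d \in Z$ satisfies
\begin{equation} \label{eq:components}
\xi^{(3)} = \langle u, x_\xi \rangle \star x_\xi, \qquad \xi^{(2)} = Y(x_\xi), \qquad \pi_N\pi_\xi\pi_N = \Psi(x_\xi).
\end{equation}
A simple vector $\sigma$ with $\sigma^{(3)} \neq 0$ is a graph over a $3$-plane in $N$, and is determined continuously by $\sigma^{(3)}$ and $\sigma^{(2)}$. Together with Lemma~\ref{lemma:q}, this shows that $\xi \mapsto x_\xi/\langle u,x_\xi \rangle$ is a homeomorphism
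\begin{equation} \label{eq:chart}
G \setminus \{P\} \longrightarrow \{ x \in Z : \langle u,x \rangle = 1 \}.
\end{equation}
By invariance of domain, $\dim Z$ does not depend on $P$.

\begin{lemma}
If $\dim Z \leq 3$, then \textup{(I)} holds.
\end{lemma}
\begin{proof}
Regard $Y$ and $\Psi$ as linear maps on $S^2N$. Taking linear combinations of~\eqref{eq:components} and using~\eqref{eq:DP}, we find for each $\sigma \in E$ some $X \in S^2Z$ with
$$ \sigma^{(3)} = \star Xu, \qquad \sigma^{(2)} = Y(X), \qquad \pi_N(T\sigma)\pi_N = \Psi(X), \qquad D(P,\sigma) = \langle Xu,u \rangle. $$

Suppose $T\sigma = 0$. Write $X = \sum_{a=1}^3 t_a\, w_a \otimes w_a$ with the $w_a$ orthonormal. After reordering and changing the sign of $\sigma$, we may assume $t_2, t_3 \geq 0$. By~\eqref{eq:qYPsi}, $\Psi(w_a)$ is positive semidefinite on $N$ with kernel $\R w_a$. Evaluating $\Psi(X) = 0$ on $(w_1,w_1)$ gives $t_2 = t_3 = 0$, and then $t_1 = 0$. So $2\langle P,\sigma \rangle = D(P,\sigma) = 0$ by~\eqref{eq:D-special}. Since this holds for every $P \in G$, we conclude that $\sigma = 0$.

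Now suppose $\sigma \in E$ is unit and simple. If $D(P,\sigma) = 0$ for all $P \in G$, then $D(\sigma,\sigma) = 0$, and $\sigma \in \pm G$ by~\eqref{eq:D-special}. Otherwise choose $P$ so that $x = Xu$ has $\langle u,x \rangle \neq 0$. The tensor $X' = X - (x \otimes x)/\langle u,x \rangle$ annihilates $u$, so its image lies in $Z \cap u^\perp$, which has dimension at most two. Thus
$$ X' = t\, y \otimes y + t'\, z \otimes z, $$
where $y, z \in N \cap u^\perp$ are orthonormal, and each lies in $Z$ if its coefficient is nonzero.

Since $\sigma$ is simple and $\sigma^{(3)} = \star x$, the plane $\sigma$ is orthogonal to $x$. Hence $x \hk Y(X) = 0$. By~\eqref{eq:qYPsi} we have $v \hk Y(v) = 0$ for all $v \in N$, and it follows that $t\,(z \hk x \hk Y(y)) = 0$. Suppose $t \neq 0$. Then $q(y) = 0 = \langle u,y \rangle$, so~\eqref{eq:qYPsi} with $w=y$ shows that all three coefficients of $Y(y)$ are nonzero. This forces $x,y,z$ to be linearly dependent, contradicting $\langle u,x \rangle \neq 0$. So $t = 0$, and likewise $t' = 0$.

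Therefore $(\sigma^{(3)}, \sigma^{(2)})$ is proportional to $(\xi^{(3)}, \xi^{(2)})$, where $\xi \in G$ corresponds to $x/\langle u,x \rangle$ under~\eqref{eq:chart}. Hence $\sigma = \pm\xi$.
\end{proof}

\begin{lemma}
If $\dim Z = 4$, then \textup{(II)} holds.
\end{lemma}
\begin{proof}
\emph{Step 1: a diagonal form.} Choose $P \in G$ to maximize $|u|$, which is the norm of $\mu|_{P^\perp}$. Let $w = u/|u|$. By~\eqref{eq:chart}, $H_w$ contains exactly one calibrated plane $\xi \neq P$. Write it as in~\eqref{eq:angles}; the vector $w$ there is the present one, since $m>0$. By reversing two of the $e_i$ if necessary, arrange that all $c_i \geq 0$ or all $c_i \leq 0$.

The $2$-form $\beta = w \hk \mu$ vanishes on $P$ and on $\xi$ by Lemma~\ref{lemma:cousin}, and on $H_w \cap P^\perp$ by the choice of $w$. By Lemma~\ref{lemma:pair} with $P$ and $\xi$ exchanged, the restriction of $\mu$ to $H_w \cap \xi^\perp$ has norm $d/s = |u|$. By maximality, $\beta$ vanishes on $H_w \cap \xi^\perp$ too. These four conditions say that $\beta = \sum_{a,b} \alpha_{ab} f_b \w e_a$, with
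$$ (\alpha_{ab} - \alpha_{ba}) \sin(\theta_a + \theta_b) = 0, \qquad (\alpha_{ab} + \alpha_{ba}) \sin(\theta_a - \theta_b) = 0. $$
So $(\alpha_{ab})$ is block diagonal according to the values of the angles, and is symmetric on each block with angle different from $\pi/2$. On such a block we may rotate the $e$'s and $f$'s together without affecting~\eqref{eq:angles}. On a block with angle $\pi/2$ we may rotate them independently. Hence we may assume that $(\alpha_{ab})$ is diagonal:
$$ \mu = e_{123} + \sum_i e_i \w (\lambda_i f_{jl} + \alpha_i\, w \w f_i) + mf_{123}. $$
The equation $q(f_i) = 0$ reads $1 - \lambda_i^2 - \alpha_j^2 - \alpha_l^2 - 2\lambda_i\alpha_j\alpha_l = 0$. Writing $\alpha_i = \cos\psi_i$, we get $\lambda_i = -\cos(\psi_j \pm \psi_l)$. Reversing one $\psi_i$ changes two of these three signs, so we may assume that they all agree. If they were all minus, then $m^2 = 1 - \sum\lambda_i^2 - 2\lambda_1\lambda_2\lambda_3$ would be the Gram determinant of three coplanar unit vectors, hence zero. So $\lambda_i = -\cos(\psi_j + \psi_l)$.

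\emph{Step 2: an $\mathrm{Sp}(1)$ symmetry.} Put $z_i = e_i + \ii f_i$. For any real $a, b_i, b$ we have
\begin{gather*}
a\,e_{123} + \sum_i b_i\, e_i \w f_{jl} + bf_{123} = \tfrac14 \real\Big( \kappa_0\, z_1 \w z_2 \w z_3 + \sum_i \kappa_i\, z_i \w \bar z_j \w \bar z_l \Big), \\
\kappa_0 = a - b_1 - b_2 - b_3 + \ii b, \qquad \kappa_i = a - b_i + b_j + b_l + \ii b.
\end{gather*}
Rotating the three planes $\spn(e_i,f_i)$ fixes each $e_i \w f_i$, and multiplies $\kappa_0, \ldots, \kappa_3$ by arbitrary unit complex numbers with product one. For $(a,b_i,b) = (1,\lambda_i,m)$, the equation $q(w)=0$ gives
\begin{gather*}
|\kappa_0|^2 = 2\textstyle\prod_i(1-\lambda_i), \qquad |\kappa_i|^2 = 2(1-\lambda_i)(1+\lambda_j)(1+\lambda_l), \\
\kappa_0\kappa_1 = 2(1-\lambda_1)(\ii m - \lambda_1 - \lambda_2\lambda_3), \qquad \kappa_2\kappa_3 = 2(1+\lambda_1)(\ii m + \lambda_1 + \lambda_2\lambda_3),
\end{gather*}
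and so $\kappa_0\kappa_1\kappa_2\kappa_3 = -4\prod_i(1-\lambda_i^2) \neq 0$.

Let $C_i$ and $S_i$ be the cosine and sine of $\frac12(\psi_j+\psi_l)$, so that $1-\lambda_i = 2C_i^2$ and $1+\lambda_i = 2S_i^2$. Let $\alpha_0 = -\cos(\psi_1+\psi_2+\psi_3)$. For $(a,b_i,b) = (\alpha_0,\alpha_i,0)$ the four coefficients are $-4C_1C_2C_3$ and $4C_iS_jS_l$. These have the same moduli and the same product as before. Therefore, in a rotated basis,
$$ \mu = \alpha_0\, e_{123} + \sum_i \alpha_i\, e_i \w (f_{jl} + w \w f_i), \qquad P = \bigwedge_i (\cos t_i\, e_i + \sin t_i\, f_i) $$
for some angles $t_i$. Identify the new $(w,f_1,f_2,f_3)$ with the standard basis of the quaternions $\mathbb H$. Then $\mu$ is invariant under $\mathrm{Sp}(1)$, acting on $\mathbb H$ by right multiplication and fixing the $e_i$.

\emph{Step 3: conclusion.} The calibrated plane $P \cdot (-1)$ lies in $H_w$. If it were equal to $P$, then $P$ would be a coordinate plane containing an even number of the $f_i$. Then $\mu$ would vanish on $H_w \cap P^\perp$, contradicting $m \neq 0$. So $P \cdot (-1) = \xi$, and transversality gives $\cos t_i \sin t_i \neq 0$ for all $i$. Every $3$-plane is orthogonal to some unit quaternion, and so can be moved into $H_w$. Hence $G$ is the orbit of $P$.

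Suppose $\pi_Q \in T(E)$. Then $\pi_Q = \sum_r \tau_r \pi_{P \cdot p_r}$ with $p_r \in \mathrm{Sp}(1)$, and taking traces gives $\sum \tau_r = 1$. With $p = \sum \tau_r p_r \in \mathbb H$, we obtain
$$ \pi_Q e_i = \cos t_i \, (\cos t_i\, e_i + \sin t_i\, f_i p). $$
The identity $|\pi_Qe_i|^2 = \langle \pi_Qe_i, e_i \rangle$ forces $|p| = 1$. Thus $Q = P \cdot p$ is calibrated.
\end{proof}

\subsubsection{Faces containing two planes with a common line}

For a unit vector $e$, write $e \hk \mu = \langle J_e \cdot, \cdot \rangle$ and $U_e = \ker(J_e^2+1)$. The calibrated planes containing $e$ are the $e \w L$ with $L$ a complex line in $(U_e, J_e)$. In the remaining case of Proposition~\ref{prop:seven}, some $U_{e_1}$ contains a complex subspace $U$ of real dimension four. Write $J = J_{e_1}$ and $W = (\R e_1 \oplus U)^\perp$.

For unit $v \in U$, Lemma~\ref{lemma:cousin} gives $\mu(e_1,v,\cdot) = Jv$ and $\mu(v,Jv,\cdot) = e_1$. So $\mu$ has no components in $\Lambda^3U$ or $e_1 \w U \w W$, and its component in $W \w \Lambda^2U$ involves only forms of type $(2,0)+(0,2)$. By the singular value decomposition, this component is $-\rho f_0 \w \real\eta + \rho' f_1 \w \operatorname{Im}\eta$. Here $(f_0,f_1)$ is an orthonormal basis of $W$, and $\eta$ is a normalized complex volume form on $U$.

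The component in $U \w \Lambda^2W$ is $b\, e_2 \w f_{01}$ for some unit $e_2 \in U$. Complete $e_2$ to an orthonormal basis $e_2$, $e_3 = Je_2$, $f_2$, $f_3 = Jf_2$ of $U$ with $\eta = (e_2 + \ii e_3) \w (f_2 + \ii f_3)$. For $P = e_{123}$ we then have $u = 0$ and
$$ \omega_1 = f_{23} + \alpha f_{01}, \qquad \omega_2 = bf_{01} + \rho f_{02} + \rho' f_{31}, \qquad \omega_3 = -\rho f_{03} - \rho' f_{12}, $$
with $\alpha, \rho, \rho' \in [-1,1]$. The inequality $q(f_2) \geq 0$ says that
\begin{equation} \label{eq:delta}
\delta := 1 - \alpha^2 - \rho^2 - \rho'^2 + 2\alpha\rho\rho' \geq b^2.
\end{equation}

Suppose that one of $\alpha, \rho, \rho'$ is $\pm1$. Then $\delta$ is minus a square. So $b = 0$, and $(\alpha,\rho,\rho')$ lies on a segment joining two points of $\{\pm1\}^3$ whose coordinates have product one. At those points the formula for $\mu$ gives a standard associative form. Thus $G$ lies in an associative face, and (I) holds. The following lemma completes the proof of Proposition~\ref{prop:seven}.

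\begin{lemma}
If $|\alpha|, |\rho|, |\rho'| < 1$, then \textup{(II)} holds.
\end{lemma}
\begin{proof}
Call a $2$-plane $L \subset N$ \emph{special} if $e \w L \in G$ for some unit $e \in P$. This is equivalent to $\sum \omega_i(L)^2 = 1$, and then $e = \sum \omega_i(L)e_i$. The coordinates of $L$ satisfy the Pl\"ucker relation $L_{01}L_{23} + L_{02}L_{31} + L_{03}L_{12} = 0$. Adding $2\alpha$ times this relation gives
\begin{gather*}
1 - \textstyle\sum_i \omega_i(L)^2 = R(L_{01},L_{02},L_{31}) + R(0,L_{03},L_{12}), \\
R(z,x,y) = (1-\alpha^2)z^2 + x^2 + y^2 + 2\alpha xy - (bz + \rho x + \rho' y)^2.
\end{gather*}
The form $R$ is a positive definite form minus a square, and has determinant $(1-\alpha^2)(\delta - b^2) \geq 0$. So it is positive semidefinite with kernel of dimension at most one. The binary form $R(0,\cdot,\cdot)$ has determinant $\delta$ and positive diagonal entries.

If $\delta = 0$, then $\ker R$ is spanned by some $(0,x_0,y_0)$ with $x_0y_0 \neq 0$. For a special plane we get $L_{01} = 0$, $(L_{02},L_{31}) = t(x_0,y_0)$, and $(L_{03},L_{12}) = t'(x_0,y_0)$. The Pl\"ucker relation gives $t = t' = 0$, so $f_{23}$ is the only special plane. If $\delta > 0$, a special plane has $L_{03} = L_{12} = 0$, and $\ker R$ is either zero or spanned by some $(1,x_0,y_0)$. The Pl\"ucker relation then leaves at most one special plane besides $f_{23}$, and that plane has $L_{01} \neq 0$. In all cases there are at most two special planes $L_1, L_2$, and if there are two, then $N = L_1 \oplus L_2$.

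Since $u=0$, a calibrated plane transverse to $P$ would have $d = 0$ by~\eqref{eq:DP}. Then all $\lambda_i^2 = 1$ by~\eqref{eq:pair}, which would give three special planes. So every $\xi \in G \setminus \{P\}$ contains a unit vector $e \in P$. We have $U_e = (P \cap e^\perp) \oplus (U_e \cap N)$, where the second summand is nonzero and all of its complex lines are special. It must therefore be one of the $L_a$, and $L_a$ determines $e$ up to sign. Consequently $T(E) = F_1 + F_2$, where $F_a$ consists of the endomorphisms
$$ \tfrac12 (\tr B)\, e \otimes e + B, \qquad \text{$B$ Hermitian on $U_e = (P \cap e^\perp) \oplus L_a$}. $$
(We omit $F_2$ if there is only one special plane.) Each $F_a$ contains $\pi_P$. If $\pi_Q \in F_a$, then $B$ is the projection onto a complex line, so $Q$ is calibrated.

It remains to consider $\pi_Q = S_1 + S_2$ with $S_a \in F_a$. We have $\pi_N\pi_Q\pi_N = t_1\pi_{L_1} + t_2\pi_{L_2}$ for some real $t_a$. This has rank at most three, so we may assume $t_2 = 0$. For $y \in N \cap L_1^\perp$ we then have $\langle \pi_Qy,y \rangle = 0$, so $\pi_Qy = 0$. Since $S_1y = 0$, we get $S_2\pi_{L_2}y = S_2y = 0$. These vectors $\pi_{L_2}y$ fill out $L_2$. So $S_2$ annihilates $L_2$ and is a multiple of $\pi_P$. Thus $\pi_Q \in F_1$.
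\end{proof}

\subsection{The Cartan $3$-form of $\mathfrak{su}(3)$} \label{sec:Cartan}

Give $\mathfrak{su}(3) \cong \R^8$ the inner product $-\tr XY$, and let $\mu(X,Y,Z) = \frac1{\sqrt2}\langle [X,Y],Z \rangle$. Diagonalizing $X$ shows that $|[X,Y]| \leq \sqrt2\,|X||Y|$, so $\mu$ is a calibration. With suitable orientations, it takes the value $1$ on the standard subalgebra $\mathfrak{su}(2)$ and the value $\frac12$ on $Q = \mathfrak{so}(3)$. This calibration was studied by Tasaki~\cite{Tasaki}, and Robles~\cite{Robles} observed that $3$-dimensional subalgebras are its critical planes. We need a stronger property of $Q$.

\begin{lemma} \label{lemma:so3}
The simple vector $Q$ lies in $E$.
\end{lemma}
\begin{proof}
Let $V_r$ be the irreducible $\mathrm{SO}(3)$-module of dimension $r$. We have $\mathfrak{su}(3) = V_3 \oplus V_5$, with $\Lambda^2V_3 \cong V_3$ and $\Lambda^2V_5 \cong \Lambda^3V_5 \cong V_3 \oplus V_7$. So the $\mathrm{SO}(3)$-invariant $3$-vectors form a $2$-dimensional space, spanned by $Q$ and $\mu$.

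The orthogonal projection of $\mu$ to $E$ is nonzero and $\SU3$-invariant. As $Q$ is not $\SU3$-invariant, this projection is a multiple of $\mu$, so $\mu \in E$. Next, the $\mathrm{SO}(3)$-average $\sigma \in E$ of the plane $\mathfrak{su}(2)$ has $\mu(\sigma) = 1$. It has $\langle \sigma,Q \rangle = 0$, because $\mathfrak{su}(2)$ contains a nonzero vector orthogonal to $\mathfrak{so}(3)$. So $\sigma$ and $\mu$ are linearly independent, and $Q$ lies in their span.
\end{proof}

\begin{thm}[Failure of Theorem B for the canonical class] \label{thm:Cartan}
Let $n \geq 8$ and $3 \leq k \leq n-3$, with $(k,n) \neq (4,8)$. There is a parallel calibration $\mu$ of degree $k$ on a flat $n$-torus, and a subtorus $M$ with $\mu|_M = \frac12\vol_M$, such that $M$ is critical for $\cG_\mu$.
\end{thm}
\begin{proof}
Consider the property that $E$ contains a unit simple vector $Q$ with $\mu(Q) = \frac12$. By Lemma~\ref{lemma:so3} it occurs for $(k,n) = (3,8)$, and by Hodge duality for $(5,8)$. It is preserved by pulling back to $\R^{n+1}$, and by passing to $\mu \w dx^{n+1}$. So it occurs for all the stated pairs.

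Choose a lattice containing a basis of $Q$, and let $M$ be the corresponding subtorus. By linearity,~\eqref{eq:class} implies $\frac12\langle h, T\sigma \rangle = d\gamma(\sigma)$ for all $\sigma \in E$. Since $TQ = \frac12\pi_Q$ by Lemma~\ref{lemma:cousin}, we get $\delta\cV(h) = 2\int_M d\gamma = 0$.
\end{proof}

\begin{rmk}
The same argument applies to $\mathrm{SO}(3) \subset \SU3$. More generally, it gives $\delta\cV(h) = 2\int_M \dot\mu$ for every path as in Remark~\ref{rmk:paths}. So these examples remain critical even for the larger, $M$-dependent class defined by $\int_M \dot\mu = 0$.
\end{rmk}

\subsection{Cayley submanifolds} \label{sec:Cayley}

Let $\Phi$ be the standard Cayley form on $\R^8$, which has integer coefficients. We call a plane \emph{rational} if it is spanned by rational vectors.

\begin{lemma} \label{lemma:symbol}
Let $0 \neq \zeta \in \R^8$, and let $S$ be a symmetric tensor with $\tr_P S = 0$ for all Cayley planes $P \perp \zeta$. Then $S$ vanishes on $\zeta^\perp$, so $S = \zeta \otimes b + b \otimes \zeta$ for a unique $b$. If $\zeta$ is rational, it suffices to assume this for rational $P$.
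\end{lemma}
\begin{proof}
The stabilizer of $\zeta$ in $\Spin$ is $\G$, and the Cayley planes in $\zeta^\perp$ are the coassociative planes. Their projections span $S^2(\zeta^\perp)$, as noted in Remark~\ref{rmk:paths}.

Such a plane is spanned by independent vectors $x,y,z$ and their triple cross product, subject only to $x,y,z \perp \zeta$ and $\Phi(x,y,z,\zeta) = 0$. If $\zeta$ is rational, we can approximate first $x,y$ and then $z$ by rational solutions. So the rational planes are dense among them.
\end{proof}

We use the Fourier series method that is standard for Radon transforms on tori; see~\cite{Ilmavirta}. On $\TT^n = \R^n/\Z^n$, write $h = \sum_\zeta \hat h(\zeta) e^{2\pi\ii\langle \zeta,x \rangle}$. Let $C$ be the subtorus tangent to a rational plane $P$. Expanding $x \mapsto \int_{x+C} \tr_P h$ in a Fourier series shows that
\begin{equation} \label{eq:Fourier}
\delta\cV(h) = 0 \text{ for all translates of $C$} \iff \tr_P \hat h(\zeta) = 0 \text{ for all } \zeta \in \Z^n \cap P^\perp.
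\end{equation}

\begin{thm}[Failure of Theorem B for every class] \label{thm:Cayley}
Let $4 \leq k \leq n-4$, and let $\mu = \Phi \w dx^9 \w \cdots \w dx^{k+4}$ on $\TT^n$. Let $\cG$ be any set of smooth symmetric $2$-tensors for which all calibrated affine subtori are critical. Then $M \times \TT^{k-4} \times \{0\}$ is critical for $\cG$ for every compact minimal $4$-dimensional submanifold $M \subset \TT^8$, Cayley or not. If $n = 8$, every element of $\cG$ is a Lie derivative $\mathcal L_X \ol g$.
\end{thm}
\begin{proof}
Let $n = 8$ and $h \in \cG$. By~\eqref{eq:Fourier} and Lemma~\ref{lemma:symbol}, for $\zeta \neq 0$ we can write $\hat h(\zeta) = 2\pi\ii\,(\zeta \otimes b_\zeta + b_\zeta \otimes \zeta)$, and $|b_\zeta| \leq |\hat h(\zeta)|$. Also $\hat h(0)$ vanishes on every rational hyperplane, so it is zero. Thus $X = \sum b_\zeta e^{2\pi\ii\langle \zeta,x \rangle}$ is a smooth real vector field with $h = \mathcal L_X\ol g$. Hence $\delta\cV(h) = 0$ for every compact minimal $M$.

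In general, given $h \in \cG$, define a tensor on $\TT^8$ by
$$ h' = \int_{\TT^{k-4} \times \{0\}} \Big( h|_{\R^8} + \tfrac14 (\tr_{\R^{k-4}} h)\, I \Big). $$
For every $4$-dimensional $M \subset \TT^8$, the first variation of $M \times \TT^{k-4} \times \{0\}$ along $h$ equals that of $M$ along $h'$. So the first case applies to $h'$.
\end{proof}

Taking $M$ to be a non-Cayley subtorus completes the proof of the Main Theorem. For classes given by a differential operator, the same obstruction is present on every torsion-free $\Spin$-manifold.

\begin{thm} \label{thm:Cayley-local}
Let $\ol M$ have a torsion-free $\Spin$-structure. Let $\mathcal D$ be a linear differential operator of finite order from sections of a vector bundle to symmetric $2$-tensors. Suppose that $\int_C \tr_C \mathcal Ds = 0$ whenever $C$ is a properly embedded Cayley submanifold of an open set in which $s$ is compactly supported. Then $\mathcal Ds = \mathcal L_{\mathcal Bs}\,\ol g$ for some linear differential operator $\mathcal B$.
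\end{thm}
\begin{proof}
The structure is real analytic in harmonic coordinates, since $\ol g$ is Ricci-flat and $\Phi$ is parallel. Each $3$-plane lies in a unique Cayley plane. So the Cayley equation for a graph $f$ over a Cayley plane expresses $\partial_4f$ analytically in terms of $x, f, \partial_1f, \partial_2f, \partial_3f$. By Cauchy--Kovalevskaya, every Cayley plane is tangent to a local Cayley submanifold.

Let $\mathcal D$ have order at most $r$, with symbol $S(\zeta)$ of degree $r$. Given a Cayley plane $P \perp \zeta$ at $x$, choose a Cayley submanifold $C$ tangent to $P$, and a function $y$ vanishing on $C$ with $dy_x = \zeta$. Along $C$ we have $\mathcal D(y^rs) = r!\,S(dy)s$. Since $s$ is arbitrary, $\tr_P S(\zeta) = 0$. By Lemma~\ref{lemma:symbol}, $S(\zeta)$ vanishes on $\zeta^\perp$.

If $r = 0$, this gives $\mathcal D = 0$. Otherwise write $S(\zeta) = \zeta \otimes b(\zeta) + b(\zeta) \otimes \zeta$. For $i \neq j$, both $\zeta_ib_i = \frac12S_{ii}$ and $\zeta_j^2b_i = \zeta_jS_{ij} - \frac12\zeta_iS_{jj}$ are polynomials. So $b$ is a polynomial in $\zeta$, with coefficients smooth in $x$. Let $\mathcal B$ be an operator with symbol $b$. Cayley submanifolds are minimal, so $s \mapsto \mathcal Ds - \mathcal L_{\mathcal Bs}\,\ol g$ again satisfies the hypothesis. It has order at most $r-1$, and we conclude by induction.
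\end{proof}

\subsection{Special Lagrangian submanifolds} \label{sec:SL}

Let $(\ol g, J, \omega, \Omega)$ be an $\SU m$-structure, and let $\mu = \real\Omega$. An oriented Lagrangian submanifold $M$ has a \emph{phase} $e^{\ii\theta}$, defined by $\Omega|_M = e^{\ii\theta}\vol_M$. Let $\cG_\Omega$ be the set of tensors $A + A^{\mathsf T}$, where $A$ is a real endomorphism field with $A \cdot \Omega = d\gamma$ for a complex form $\gamma$, and both $A$ and $\gamma$ are compactly supported. By Lemma~\ref{lemma:cousin}, $\cG_\Omega \subset \cG_\mu$.

\begin{thm}[Theorems A and B for $\SU m$-structures] \label{thm:SL}
\leavevmode
\begin{enumerate}[(a)]
\item Suppose that $J$ is integrable. A compact connected oriented embedded $m$-dimensional submanifold $M$ is critical for $\cG_\Omega$ if and only if it is Lagrangian with constant phase.
\item Let $m \geq 4$ and $\ol M = \C^m/\Z[\ii]^m$. If all affine subtori calibrated by $\mu$ are critical for a set $\cG$ of smooth symmetric $2$-tensors, then so are all Lagrangian subtori, of any phase.
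\end{enumerate}
\end{thm}
\begin{proof}
(a) If $M$ is Lagrangian, then Lemma~\ref{lemma:cousin}, applied pointwise to $\real(e^{-\ii\theta}\Omega)$, gives
\begin{equation} \label{eq:SL}
\delta\cV(A + A^{\mathsf T}) = \real \int_M e^{-\ii\theta} d\gamma.
\end{equation}
This vanishes if the phase is constant.

Conversely, suppose $M$ is critical. Trace-free Hermitian $A$ satisfy $A \cdot \Omega = 0$. So for each tangent plane $Q$, the Hermitian part $\frac12(\pi_Q + \pi_{JQ})$ of $\pi_Q$ is scalar. Taking traces gives $\pi_Q + \pi_{JQ} = I$, so $M$ is Lagrangian. Now let $X$ be a compactly supported vector field tangent to $M$, and put $\gamma = \ii X \hk \Omega$. Since $J$ is integrable, $d\gamma$ has type $(m,0)+(m-1,1)$. Forms of these types make up the image of $A \mapsto A \cdot \Omega$, so this $\gamma$ is allowed. Then~\eqref{eq:SL} equals $-\int_M d\theta(X)\,\vol_M$. Hence $d\theta = 0$.

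(b) Let $h \in \cG$, let $Q$ be a rational Lagrangian plane, and let $0 \neq \zeta \in \Z[\ii]^m \cap Q^\perp$. Put $W = \{\zeta, J\zeta\}^\perp \cong \C^{m-1}$. Every Lagrangian plane $P \perp \zeta$ contains $J\zeta$, and
$$ \pi_P = \pi_{\R J\zeta} + \tfrac12\pi_W + R_P, $$
where $R_P \neq 0$ is a symmetric antilinear endomorphism of $W$. Such endomorphisms form the $\SU{m-1}$-module $S^2\C^{m-1}$, which is irreducible over $\R$ because $m - 1 \geq 3$. Consider the span of the $\pi_P$ over calibrated $P \perp \zeta$. It is $\SU{m-1}$-invariant, so it contains the average $\pi_{\R J\zeta} + \frac12\pi_W$, and therefore this whole module. In particular it contains $\pi_Q$.

Rational planes are dense among these $P$. Indeed, take an orthogonal basis $v_1 = J\zeta, v_2, \ldots, v_m$ of $P$. Approximate $v_2, \ldots, v_m$ by rational vectors, apply Hermitian Gram--Schmidt without normalizing, and divide the last vector by the resulting value of $\Omega(v_1,\ldots,v_m)$. So~\eqref{eq:Fourier} gives $\tr_Q\hat h(\zeta) = 0$, and also $\tr_Q\hat h(0) = 0$. A second application of~\eqref{eq:Fourier} finishes the proof.
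\end{proof}

\section{Further observations} \label{sec:further}

\subsection{The original classes of variations} \label{sec:original}

In the $\mathrm U(m)$ and $\Spin$ cases, the classes used in~\cite{CKM} differ from $\cG_\mu$. Theorem B extends to varifolds for those classes too.

\begin{prop}
Let $V$ be a rectifiable varifold.
\begin{enumerate}[(a)]
\item For a $\mathrm U(m)$-structure, suppose that $V$ is critical for all $h$ of the form $h(X,X) = d\alpha(X,JX)$, with $\alpha$ a compactly supported $1$-form. Then almost every $Q_x$ is $J$-invariant.
\item For a $\Spin$-structure, let $k=4$ and let $\xi$ be a measurable orientation of $V$. Suppose that $V$ is critical for all trace-free $h$ with $\frac12 h \cdot \Phi = \pi_{35}\,d\gamma$, where $\gamma$ is compactly supported and $\int (\star d\gamma)(\xi)\,d\|V\| = 0$. Then almost every $Q_x$ is Cayley.
\end{enumerate}
\end{prop}
\begin{proof}
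(a) We have $\tr_Qh = d\alpha(\sigma)$, where $\sigma = \sum e_a \w Je_a$ for an orthonormal basis $e_a$ of $Q$. Lemma~\ref{lemma:tangent} gives $\sigma \in \Lambda^2Q$, so each $Je_a$ lies in $Q$.

(b) By Schur's lemma, $h \mapsto h \cdot \Phi$ is a homothety from the trace-free symmetric tensors onto the space $\Lambda^4_{35}$ of anti-self-dual forms. So $\tr_Qh$ is a fixed nonzero multiple of $d\gamma(\sigma)$, where $\sigma = (\pi_Q - \frac12I) \cdot \Phi$. The constraint on $\gamma$ is a single linear condition, so Lemma~\ref{lemma:tangent} applies to $\sigma + c \star \xi$ for some constant $c$. The component of this $4$-vector in $\Lambda^3Q \w Q^\perp$ is that of $\Phi$. It must vanish, so $Q$ is closed under the triple cross product and is Cayley.
\end{proof}

\subsection{A minimization principle for arbitrary calibrations} \label{sec:minimum}

The counterexamples disappear if one-sided variations are allowed.

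\begin{prop}
Let $\mu$ be any calibration. Let $\mathcal M$ be the set of metrics on $\ol M$ for which $\mu + d\gamma$ is a calibration for some $\gamma$. A compact immersed submanifold $M$ is calibrated by $\mu$ if and only if $\ol g$ minimizes $\cV$ on $\mathcal M$.
\end{prop}
\begin{proof}
If $M$ is calibrated and $g' \in \mathcal M$, then $\cV(g') \geq \int_M(\mu + d\gamma) = \cV(\ol g)$.

Conversely, suppose that a tangent plane $Q$ at $x$ is not calibrated. Choose a smooth $h$ with $h(x) = \pi_{Q^\perp} - \varepsilon I$, where $\varepsilon > 0$ is so small that $\tr_\xi h > 0$ for all calibrated $\xi$ at $x$. By compactness, there are a ball $B$ about $x$ and $\eta > 0$ such that $\tr_\xi h \geq \eta$ for all planes over $B$ with $\mu(\xi) \geq 1-\eta$. So for $0 \leq \chi \in C_c^\infty(B)$ and small $t \geq 0$, the form $\mu$ is a calibration for $\ol g + t\chi h$. The tangential trace of $h$ is negative on a subset of $B$ of positive weight measure, so $\delta\cV(\chi h) < 0$ for some such $\chi$.
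\end{proof}

\subsection{Application to Smith maps} \label{sec:Smith}

For a conformal immersion, the $k$-energy and the volume have the same first variation with respect to $\ol g$. This is computed in~\cite[\S3.3]{CKM}, and the computation does not use injectivity. So in the setting of part (a) of the Main Theorem, a conformal immersion of a compact connected $k$-manifold has critical $k$-energy for $\cG_\mu$ exactly when it is a Smith map for some orientation of its domain.

\subsection{Future questions} \label{sec:future}

Our results leave the following problems open.
\begin{itemize}
\item Can the hypothesis of constant type be removed for $(k,n) = (3,6)$, $(3,7)$, and $(4,7)$? Proposition~\ref{prop:seven} still applies at each point, but $E$ need not be a vector bundle.
\item For $n \geq 8$ and $k = 3$ or $n-3$, we have ruled out only the canonical class and its subclasses. For which of these pairs is there a calibration that no class characterizes?
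\item For $m \geq 4$, is there an analogue of Theorem~\ref{thm:SL}(a) when $J$ is not integrable?
\end{itemize}

\begin{thebibliography}{CKM}

\bibitem[AS1]{AZ1} C.~Arezzo and J.~Sun, \emph{A variational characterization of $J$-holomorphic curves in symplectic manifolds}, arXiv:1211.7016.

\bibitem[AS2]{AZ2} C.~Arezzo and J.~Sun, \emph{A variational characterization of complex submanifolds}, Math. Ann. \textbf{366} (2016), 249--277.

\bibitem[CKM]{CKM} D.~R.~Cheng, S.~Karigiannis, and J.~Madnick, \emph{A variational characterization of calibrated submanifolds}, arXiv:2204.08591.

\bibitem[DH]{DH} J.~Dadok and R.~Harvey, \emph{Calibrations on $\R^6$}, Duke Math. J. \textbf{50} (1983), 1231--1243.

\bibitem[HL1]{HL} R.~Harvey and H.~B.~Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem[HL2]{HL2} F.~R.~Harvey and H.~B.~Lawson, Jr., \emph{An introduction to potential theory in calibrated geometry}, Amer. J. Math. \textbf{131} (2009), 893--944.

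\bibitem[HM]{HM} R.~Harvey and F.~Morgan, \emph{The faces of the Grassmannian of three-planes in $\R^7$ (calibrated geometries on $\R^7$)}, Invent. Math. \textbf{83} (1986), 191--228.

\bibitem[I]{Ilmavirta} J.~Ilmavirta, \emph{On Radon transforms on tori}, J. Fourier Anal. Appl. \textbf{21} (2015), 370--382.

\bibitem[M]{Morgan} F.~Morgan, \emph{The exterior algebra $\Lambda^k\R^n$ and area minimization}, Linear Algebra Appl. \textbf{66} (1985), 1--28.

\bibitem[R]{Robles} C.~Robles, \emph{Parallel calibrations and minimal submanifolds}, Illinois J. Math. \textbf{56} (2012), 383--395.

\bibitem[S]{Simon} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem[T]{Tasaki} H.~Tasaki, \emph{Certain minimal or homologically volume minimizing submanifolds in compact symmetric spaces}, Tsukuba J. Math. \textbf{9} (1985), 117--131.

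\end{thebibliography}

\end{document}
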